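\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}^1}
\newcommand{\A}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{A short proof of partial regularity for planar Griffith cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Babadjian, Iurlano and Lemenant on minimizers of the planar Griffith functional: away from a relatively closed set of zero length, an isolated connected component of the crack is locally a $\mathcal C^{1,\alpha}$ curve. We trap the crack between two Lipschitz graphs which coincide on most of their domain, and apply Korn's inequality above and below them. The proof needs no Airy function, no wall set and no Ahlfors regularity theorem.
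\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the variational model of brittle fracture due to Francfort and Marigo \cite{FM}, the state of a planar body $\Omega$ is described by a closed set $K\subset\overline\Omega$, the crack, and by a displacement $u$ defined off $K$. Equilibria minimize the Griffith energy
$$\mathcal G(u,K):=\int_{\Omega\setminus K}\A e(u):e(u)\,dx+\Hh(K),\qquad e(u):=\frac{\nabla u+\nabla u^T}{2},$$
over the class $\mathcal A(\Omega)$ of admissible pairs. The boundary condition is imposed in a bounded open set $\Omega'\supset\overline\Omega$ (see Section~\ref{sec:statement}). The regularity of $K$ is delicate because the energy controls only $e(u)$, and Korn's inequality may fail in $\Omega\setminus K$.

The first $\mathcal C^{1,\alpha}$ result for this problem was obtained by Babadjian, Iurlano and Lemenant \cite{BIL}. The purpose of this paper is to prove it by elementary means.

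\begin{theorem}\label{thm}
Let $\Omega\subset\R^2$ be a bounded open set, let $\psi\in W^{1,\infty}(\R^2;\R^2)$, and let $\A\xi=\lambda({\rm tr}\,\xi)I+2\mu\xi$ with $\mu>0$ and $\lambda+\mu>0$. Suppose that $(u,K)$ minimizes $\mathcal G$ among the pairs $(v,K')\in\mathcal A(\Omega)$ such that $v=\psi$ a.e.\ in $\Omega'\setminus\overline\Omega$. If $\Gamma$ is an isolated connected component of $K\cap\Omega$, there is a relatively closed set $Z\subset\Gamma$ with $\Hh(Z)=0$ such that $\Gamma\setminus Z$ is locally a $\mathcal C^{1,1/4}$ curve.
\end{theorem}

\subsection*{Comments about the main result}

Firstly, Theorem~\ref{thm} contains \cite[Theorem 1.1]{BIL}, where the H\"older exponent is not specified and $\Omega$ is simply connected with $\mathcal C^1$ boundary. Our argument is local, so the shape of $\Omega$ plays no role. Minimizers exist under the assumptions of \cite{BIL} by \cite{CFI,CC}, but we use nothing from the existence theory.

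Secondly, several other proofs are now available, as parts of stronger results which we do not recover. Labourie and Lemenant \cite{LL} treat separating cracks in any dimension. They use a stopping time argument, a Whitney-type extension and the regularity theory of almost-minimal sets. Friedrich, Labourie and Stinson \cite{FLS} remove all topological assumptions in the plane, by combining that extension with a piecewise Korn inequality. Labourie, Lemenant and Nahon \cite{LLN} classify all the singular points of a connected crack. Their $\eps$-regularity theorem rests on a new monotonicity formula for the Airy function and on the flatness estimate of \cite{BIL}.

Finally, the hypothesis on $\Gamma$ serves two purposes only. It provides arcs which cover almost all of $\Gamma$, and it gives the elementary density bound \eqref{density}.

\subsection*{Comments about the proof}

We keep the scheme of \cite{BIL}, which comes from the Mumford--Shah theory \cite{Bonnet,David,AFP}. A comparison with a chord controls the geometry of the crack by the elastic energy, a compactness argument shows that the energy decays where the crack is flat, and the two estimates are iterated. The simplifications are the following.

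\emph{(i) One geometric quantity.} We follow a fixed arc of the crack and measure the length of $K$ in a ball minus the length of a chord. This \emph{excess} replaces the flatness, the density and the separation property. Its decay gives the H\"older continuity of the tangent directly, by Campanato's criterion.

\emph{(ii) Two Lipschitz envelopes.} Let $f^+$ be the lowest $1$-Lipschitz graph above the crack and $f^-$ the highest one below it. The key observation is that $f^+=f^-$ outside a set whose measure is bounded by a constant times the excess (Lemma~\ref{lem:contact}). Above $f^+$ and below $f^-$, Korn's inequality holds with a universal constant and $u$ extends by reflection.

\emph{(iii) No wall set.} The competitors of \cite{BIL,LL} contain an additional piece of crack, the wall set, along which the new displacement does not match $u$. We cut the crack at two points where the envelopes touch, and there is no mismatch. A single competitor then bounds the excess linearly by the energy (Proposition~\ref{prop:excess}).

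\emph{(iv) No Airy function.} In \cite{BIL}, the energy decay requires strong convergence of the strains, which is obtained through the Airy function and capacity theory. We use instead a cut-off function whose gradient vanishes between the envelopes. The resulting Caccioppoli inequality (Lemma~\ref{lem:cacc}) involves $u$ only where Korn's inequality holds, so Rellich's theorem is all the compactness we need.

Some of these ideas have close antecedents. Lemma~\ref{lem:contact} is a version at all scales of the selection of cutting squares in \cite[Lemma 4.4]{BIL}. We obtain it by the maximal function argument familiar from Lipschitz approximation theorems (see \cite{Maggi}). It is remarked in \cite[Section 3]{LL} that the wall set could be empty if the crack were flat enough near the cut, and the energy decay in \cite{LL} already uses an extension in place of the Airy function. Cut-off functions which are constant on prescribed regions are common in problems with rigid inclusions, see for instance \cite{DG}. No result of these works is used below.

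\subsection*{Organization of the paper}

Section~\ref{sec:statement} fixes the notation and states the classical facts that we use. In Section~\ref{sec:main} we deduce Theorem~\ref{thm} from an excess estimate and an energy decay estimate. These are proved in Sections~\ref{sec:excess} and~\ref{sec:decay} respectively. Two standard lemmas of linear elasticity are recalled in the Appendix.

\section{Statement of the problem}\label{sec:statement}

\subsection{Notation}

We write $B(x,r)$ for the open disc, $Q_r:=(-r,r)^2$, $Q:=Q_1$ and $Q^\pm:=Q\cap\{\pm x_2>0\}$. The Lebesgue measure of $A\subset\R$ is $|A|$, and $\xi\odot\zeta:=(\xi\otimes\zeta+\zeta\otimes\xi)/2$. A \emph{rigid motion} is an affine map with skew-symmetric gradient. For an open set $U\subset\R^2$, we let
$$LD(U):=\{v\in L^2_{\rm loc}(U;\R^2):\ e(v)\in L^2(U)\}.$$
The letter $C$ denotes a constant which depends only on $\A$ and may change from line to line.

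An \emph{arc} is an injective curve $\gamma:J\to\R^2$, parametrized by arc length on a compact interval $J$. Thus $\gamma$ is $1$-Lipschitz, $|\gamma'|=1$ a.e., $\Hh(\gamma([a,b]))=b-a$, and $\gamma^{-1}$ is continuous.

\medskip

\noindent{\bf Classical facts.} Besides Korn's inequality (see the Appendix) and the basic theory of Sobolev spaces, we use the following results.
\begin{itemize}
\item[(F1)] Up to an $\Hh$-null set, a compact connected set of finite $\Hh$ measure is a countable union of arcs \cite[Theorem 3.14]{Falconer}.
\item[(F2)] If $\nu$ is a finite Borel measure on $\R^2$ and $A$ is a Borel set with $\nu(A)=0$, then $\nu(B(x,r))=o(r)$ as $r\to0$, for $\Hh$-a.e.\ $x\in A$ \cite[Theorem 2.56]{AFP}.
\item[(F3)] If $m$ is a finite Borel measure on $\R$ and $\kappa>0$, the centers of the open intervals $Y$ with $m(Y)>\kappa|Y|$ form a set of measure at most $3m(\R)/\kappa$ \cite[Theorem 7.4]{Rudin}.
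\item[(F4)] Let $\alpha\in(0,1)$ and $g\in L^2$. If $\min_c\int_{t-\rho}^{t+\rho}|g-c|^2\,ds\le M\rho^{1+2\alpha}$ for all $t$ near $t_0$ and all $\rho\le\rho_0$, then $g$ has an $\alpha$-H\"older continuous representative near $t_0$ \cite{Campanato}.
\item[(F5)] In a closed square, every path from the left side to the right side meets every path from the top to the bottom \cite{Maehara}.
\end{itemize}

\subsection{Definition of the problem}

A pair $(u,K)$ belongs to $\mathcal A(\Omega)$ if $K\subset\overline\Omega$ is closed and $u\in LD(\Omega'\setminus K)$. A connected component $\Gamma$ of $K\cap\Omega$ is \emph{isolated} if each of its points has a neighborhood in which $K$ coincides with $\Gamma$.

Let $(u,K)$ be a minimizer as in Theorem~\ref{thm}. Comparison with $(\psi,\emptyset)$ shows that $\Hh(K)<\infty$. In particular $K$ has zero area, and we set $e(u):=0$ on $K$. The assumptions on $\lambda$ and $\mu$ give $\A\xi:\xi\ge|\xi|^2/C$ for symmetric $\xi$. Comparison with $(u+s\varphi,K)$, $s\in\R$, yields
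\begin{equation}\label{EL}
\int_\Omega\A e(u):e(\varphi)\,dx=0
\end{equation}
for every $\varphi\in LD(\Omega\setminus K)$ which vanishes outside a compact subset of $\Omega$. Note that $\varphi$ may jump across $K$.

\section{The main quantities and proof of the $\mathcal C^{1,\alpha}$ regularity}\label{sec:main}

From now on, $(u,K)$ and $\Gamma$ are as in Theorem~\ref{thm}, and $\gamma:J\to\overline\Gamma\subset K$ is an arc. Being a component of $K\cap\Omega$, the set $\Gamma$ satisfies $\overline\Gamma\cap\Omega=\Gamma$.

\subsection{The elastic energy and the excess}

\begin{definition}
A pair $(t,r)$ with $r>0$ is a \emph{local scale} if
$$[t-r,t+r]\subset J,\quad \overline B(\gamma(t),r)\subset\Omega,\quad K\cap B(\gamma(t),r)\subset\Gamma,\quad 2r<\diam\Gamma.$$
The \emph{elastic energy} and the \emph{excess} at a local scale are
\begin{align*}
E(t,r)&:=\int_{B(\gamma(t),r)}|e(u)|^2\,dx,\\
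X(t,r)&:=\Hh\big(K\cap B(\gamma(t),r)\big)-|\gamma(t+r)-\gamma(t-r)|.
\end{align*}
\end{definition}

If $(t,r)$ is a local scale, so is every $(t',r')$ with $|t'-t|+r'\le r$. Moreover,
\begin{equation}\label{density}
\Hh(K\cap B(p,\rho))\ge\rho\quad\text{ whenever }p\in K\text{ and }B(p,\rho)\subset B(\gamma(t),r).
\end{equation}
Indeed, $\Gamma$ is connected, contains $p$ and is not contained in $B(p,\rho)$. Hence the $1$-Lipschitz function $x\mapsto|x-p|$ maps $\Gamma\cap B(p,\rho)$ onto $[0,\rho)$.

Let $\tau$ be the unit vector in the direction of $\gamma(t+r)-\gamma(t-r)$. Since $\gamma((t-r,t+r))\subset B(\gamma(t),r)$ and $1-\gamma'\cdot\tau=\frac12|\gamma'-\tau|^2$, we have
\begin{equation}\label{split}
X(t,r)=\Hh\big(K\cap B(\gamma(t),r)\setminus\gamma([t-r,t+r])\big)+\frac12\int_{t-r}^{t+r}|\gamma'-\tau|^2\,ds.
\end{equation}
So the excess controls both the part of $K$ off the arc and the oscillation of the tangent. The next lemma shows that it is almost monotone.

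\begin{lemma}\label{lem:mono}
Let $(t,\rho)$ be a local scale with $[t-\rho,t+\rho]\subset[a,b]\subset J$. If an open set $U$ contains $B(\gamma(t),\rho)$ and $\gamma((a,b))$, then
$$X(t,\rho)\le3\big(\Hh(K\cap U)-|\gamma(b)-\gamma(a)|\big).$$
\end{lemma}

\begin{proof}
The right-hand side is $3(N+d)$, where
$$N:=\Hh\big(K\cap U\setminus\gamma([a,b])\big),\qquad d:=b-a-|\gamma(b)-\gamma(a)|\ge0.$$
By the triangle inequality, $|\gamma(s)-\gamma(s')|\ge|s-s'|-d$ for all $s,s'\in[a,b]$. Hence $|\gamma(t+\rho)-\gamma(t-\rho)|\ge2\rho-d$. For the same reason, every $s\in[a,b]$ with $\gamma(s)\in B(\gamma(t),\rho)$ satisfies $|s-t|<\rho+d$, so that $\Hh(K\cap B(\gamma(t),\rho))\le N+2\rho+2d$. Subtracting, we get $X(t,\rho)\le N+3d$.
\end{proof}

\subsection{Initialization of the main quantities}

\begin{proposition}\label{prop:init}
For a.e.\ $t\in\gamma^{-1}(\Omega)$, the pair $(t,r)$ is a local scale for all small $r$, and $E(t,r)+X(t,r)=o(r)$ as $r\to0$.
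\end{proposition}

\begin{proof}
The finite measure $\nu(A):=\int_{A\cap\Omega}|e(u)|^2\,dx+\Hh(A\cap K\setminus\gamma(J))$ vanishes on $\gamma(J)$. By (F2), a.e.\ $t\in\gamma^{-1}(\Omega)$ is an interior point of $J$ at which $\nu(B(\gamma(t),r))=o(r)$, $\gamma$ is differentiable and $|\gamma'(t)|=1$. Fix such a $t$. Since $\gamma(t)\in\Gamma$ and $\Gamma$ is isolated, $(t,r)$ is a local scale for small $r$.

By differentiability, $|\gamma(t+r)-\gamma(t-r)|=2r+o(r)$. Since $\gamma^{-1}$ is continuous, differentiability also shows that $\gamma(s)\in B(\gamma(t),r)$ forces $|s-t|\le r+o(r)$. Thus $\Hh(\gamma(J)\cap B(\gamma(t),r))\le2r+o(r)$, and $E(t,r)+X(t,r)\le\nu(B(\gamma(t),r))+o(r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

We rely on two estimates, which are proved in Sections~\ref{sec:excess} and~\ref{sec:decay}. Their constants depend only on $\A$. Set $\eps_0:=10^{-5}$.

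\begin{proposition}[Excess estimate]\label{prop:excess}
There is $C_1>0$ such that, at every local scale with $X(t,r)\le\eps_0r$,
$$X(t,\rho)\le C_1E(t,r)\quad\text{ for all }0<\rho\le r/8.$$
\end{proposition}

\begin{proposition}[Energy decay]\label{prop:decay}
There are $\theta\in(0,1/8)$ and $\eps_1\in(0,\eps_0]$ such that, at every local scale with $X(t,r)\le\eps_1r$,
$$E(t,\theta r)\le\theta^{3/2}E(t,r).$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $Z$ be the set of points of $\Gamma$ which have no neighborhood in which $\Gamma$ is a $\mathcal C^{1,1/4}$ curve. It is relatively closed by definition. By (F1) applied to $\overline\Gamma$, it suffices to prove that $\gamma(t_0)\notin Z$ whenever $\gamma$ is an arc in $\overline\Gamma$ and $t_0$ satisfies the conclusion of Proposition~\ref{prop:init}.

\medskip

{\bf Step 1: Iteration.} Suppose that a local scale $(t,r)$ satisfies
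\begin{equation}\label{small}
X(t,r)\le\eps_1r\quad\text{ and }\quad C_1E(t,r)\le\theta\eps_1r.
\end{equation}
Proposition~\ref{prop:excess} gives $X(t,\theta r)\le\eps_1\theta r$, and Proposition~\ref{prop:decay} gives $C_1E(t,\theta r)\le\theta\eps_1\cdot\theta r$. So \eqref{small} holds at $(t,\theta r)$. By induction it holds at every $(t,\theta^kr)$, and $E(t,\theta^kr)\le\theta^{3k/2}E(t,r)$. Given $\rho\in(0,\theta r]$, choose $k\ge0$ with $\theta^{k+2}r<\rho\le\theta^{k+1}r$. Proposition~\ref{prop:excess} at the scale $(t,\theta^kr)$ yields
\begin{equation}\label{power}
X(t,\rho)\le C_1E(t,\theta^kr)\le\theta^{3k/2}r\le M\rho^{3/2},\qquad M:=\theta^{-3}r^{-1/2}.
\end{equation}

\medskip

{\bf Step 2: Regularity of the arc.} Fix $r$ so small that $(t_0,2r)$ is a local scale with $3X(t_0,2r)\le\eps_1r$ and $C_1E(t_0,2r)\le\theta\eps_1r$. If $|t-t_0|\le r$, then $E(t,r)\le E(t_0,2r)$, and $X(t,r)\le3X(t_0,2r)$ by Lemma~\ref{lem:mono}. Therefore \eqref{power} holds for all $|t-t_0|\le r$ and $\rho\le\theta r$. By \eqref{split} and (F4), $\gamma'$ is $\frac14$-H\"older continuous near $t_0$. As $|\gamma'|=1$ and $\gamma^{-1}$ is continuous, $\gamma(J)$ is a $\mathcal C^{1,1/4}$ curve near $\gamma(t_0)$.

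\medskip

{\bf Step 3: The crack coincides with the arc.} Suppose that there are points $p\in K\setminus\gamma(J)$ arbitrarily close to $\gamma(t_0)$. For such a point, write $d:=\dist(p,\gamma(J))=|p-\gamma(t)|>0$. As $p\to\gamma(t_0)$, we have $d\to0$ and $t\to t_0$. Since $B(p,d)\subset B(\gamma(t),2d)\setminus\gamma(J)$, we deduce from \eqref{density}, \eqref{split} and \eqref{power} that
$$d\le X(t,2d)\le M(2d)^{3/2},$$
which is false for small $d$. Hence $K$, $\Gamma$ and $\gamma(J)$ coincide near $\gamma(t_0)$.
\end{proof}

\section{Proof of the excess estimate}\label{sec:excess}

Let $(t,r)$ be a local scale with $X(t,r)\le\eps_0r$. We first normalize it. For $\ell:=r/4$ and a rotation $O$, we replace $u$ by $\ell^{-1/2}O^Tu(\gamma(t)+\ell O\,\cdot)$, and we transform the other data accordingly. Since $\A$ is isotropic, this divides $\mathcal G$, $E$ and $X$ by $\ell$ and preserves minimality. In this section and the next, we may thus assume that
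$$t=0,\qquad r=4,\qquad\gamma(0)=0,\qquad\gamma(4)-\gamma(-4)\in(0,\infty)\,e_1.$$
We abbreviate
$$B:=B(0,4),\qquad E:=E(0,4),\qquad\eps:=X(0,4)\le10^{-4},\qquad\delta:=4\sqrt\eps\le\tfrac1{25}.$$

\subsection{The Lipschitz envelopes}

By \eqref{split} and the Cauchy--Schwarz inequality,
\begin{equation}\label{flatarc}
|\gamma(s)-se_1|\le\sqrt{8\eps}\le3\sqrt\eps\quad\text{ for all }s\in[-4,4].
\end{equation}
In particular $\gamma_1(-4)<-3$ and $\gamma_1(4)>3$. So for all $-3\le y<y'\le3$ there are $a<b$ in $(-4,4)$ with
\begin{equation}\label{cross}
\gamma_1(a)=y,\qquad\gamma_1(b)=y',\qquad y<\gamma_1<y'\ \text{ on }(a,b).
\end{equation}
Indeed, take for $b$ the first time in $[-4,4]$ at which $\gamma_1=y'$, and for $a$ the last time before $b$ at which $\gamma_1=y$.

If $p\in K\cap B(0,3)$, then \eqref{density} and \eqref{split} give $\min\{1,\dist(p,\gamma([-4,4]))\}\le\eps$, whence $|p_2|\le3\sqrt\eps+\eps\le\delta$. Setting $T:=(-1,1)\times(-2,2)$, we conclude that
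$$K_0:=K\cap\overline T\subset[-1,1]\times[-\delta,\delta].$$
For $y\in[-1,1]$, we define the \emph{envelopes}
$$f^+(y):=\max_{p\in K_0}\big(p_2-|p_1-y|\big),\qquad f^-(y):=\min_{p\in K_0}\big(p_2+|p_1-y|\big).$$
They are $1$-Lipschitz, and $f^-(p_1)\le p_2\le f^+(p_1)$ for all $p\in K_0$. By \eqref{flatarc}, $K_0$ meets every vertical line over $[-1,1]$, so that $-\delta\le f^-\le f^+\le\delta$. The open sets
$$P^+:=\{x\in T:\ x_2>f^+(x_1)\},\qquad P^-:=\{x\in T:\ x_2<f^-(x_1)\}$$
are disjoint from $K$. The next lemma is the heart of the proof.

\begin{lemma}[The envelopes touch]\label{lem:contact}
The closed set $G:=\{f^+=f^-\}$ satisfies
$$\big|[-1,1]\setminus G\big|\le200\,\eps.$$
\end{lemma}

\begin{proof}
For Borel subsets $A$ of $Y_0:=(\gamma_1(-4),\gamma_1(4))$, set
$$m(A):=\Hh\big(K\cap B\cap(A\times\R)\big)-|A|.$$
The projection of $K\cap B$ on the first axis covers $Y_0$, so $m$ is a nonnegative measure. Since $|Y_0|=|\gamma(4)-\gamma(-4)|$, its total mass is at most $\eps$.

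Let $y\in[-1,1]\setminus G$. By definition of $f^\pm$, there are $p,q\in K_0$ such that
$$h:=p_2-q_2>|p_1-y|+|q_1-y|.$$
Note that $0<h\le2\delta<1$. We claim that $Y:=(y-2h,y+2h)$ satisfies
\begin{equation}\label{claim}
m(Y)\ge\frac h{16}=\frac{|Y|}{64}.
\end{equation}
Choose $a<b$ as in \eqref{cross} for the two endpoints of $Y$. Then
$$m(Y)=(b-a-4h)+\Hh\big(K\cap B\cap(Y\times\R)\setminus\gamma([a,b])\big),$$
and both terms are nonnegative. Suppose that \eqref{claim} fails. The discs $B(p,h/16)$ and $B(q,h/16)$ lie in $B\cap(Y\times\R)$, and each carries a length at least $h/16$ of $K$ by \eqref{density}. Both must therefore meet $\gamma([a,b])$, so $\int_a^b|\gamma_2'|\,ds\ge7h/8$. As $\int_a^b|\gamma_1'|\,ds\ge4h$, Minkowski's inequality gives
$$b-a\ge\sqrt{16+\tfrac{49}{64}}\;h>\big(4+\tfrac1{16}\big)h.$$
Thus $m(Y)>h/16$, a contradiction. This proves \eqref{claim}, and the lemma follows from (F3) with $\kappa=1/65$.
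\end{proof}

\subsection{The extension result}

\begin{lemma}[Extension across the envelopes]\label{lem:ext}
There are rigid motions $R^\pm$ and functions $v^\pm\in H^1(Q;\R^2)$ such that
$$u=v^\pm+R^\pm\ \text{ a.e.\ in }P^\pm\cap Q,\qquad\|v^\pm\|_{H^1(Q)}^2\le CE.$$
\end{lemma}

\begin{proof}
By symmetry, it is enough to treat $P^+$. Korn's inequality (Lemma~\ref{lem:korn}) shows that $u\in H^1(P^+;\R^2)$ and provides a rigid motion $R^+$ with $\|\nabla(u-R^+)\|^2_{L^2(P^+)}\le CE$. For $x\in Q$, set
$$v^+(x):=(u-R^+)\big(x_1,\ f^+(x_1)+|x_2-f^+(x_1)|\big).$$
This makes sense since $1+2\delta<2$. After the bi-Lipschitz change of variables $x\mapsto(x_1,x_2-f^+(x_1))$, it is the even reflection across a line. Hence $v^+\in H^1(Q;\R^2)$ and $\|\nabla v^+\|^2_{L^2(Q)}\le CE$. We add a constant to $R^+$ so that $v^+$ has zero mean on $Q$, and conclude by Poincar\'e's inequality.
\end{proof}

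\subsection{Proof of Proposition~\ref{prop:excess}}

By Lemma~\ref{lem:contact}, we can pick $y\in G\cap(-1,-\frac12)$ and $y'\in G\cap(\frac12,1)$. Set
$$z:=(y,f^+(y)),\qquad z':=(y',f^+(y')),\qquad U:=(y,y')\times(-1,1).$$
The segment $[z,z']$ cuts $U$ into an upper open part $U^+$ and a lower open part $U^-$. We define
$$K':=(K\setminus U)\cup[z,z'],\qquad v:=\begin{cases}v^\pm+R^\pm&\text{in }U^\pm,\\ u&\text{outside }U.\end{cases}$$
Since $y,y'\in G$, we have $\partial U\setminus\{z,z'\}\subset P^+\cup P^-$. Each point of $\partial U\cap P^+$ has a neighborhood $N\subset P^+$ with $N\cap U\subset U^+$, and then $v=u$ in $N$ by Lemma~\ref{lem:ext}. The same holds for $P^-$. So $v=u$ near $\partial U\setminus\{z,z'\}$, and $(v,K')\in\mathcal A(\Omega)$. By minimality,
\begin{equation}\label{compare}
\Hh(K\cap U)-|z-z'|\le\int_{U\setminus K'}\A e(v):e(v)\,dx\le CE.
\end{equation}

Now take $a<b$ as in \eqref{cross}. By \eqref{flatarc}, $\gamma((a,b))\subset U$ and $a<0<b$. Since $K\cap\partial U\subset\{z,z'\}$, we have $\gamma(a)=z$ and $\gamma(b)=z'$. In particular $|a|\ge|z|>\frac12$ and $b\ge|z'|>\frac12$. Thus Lemma~\ref{lem:mono} applies for every $\rho\le\frac12=\frac r8$, and \eqref{compare} gives $X(0,\rho)\le3CE$.\hfill$\Box$

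\section{Proof of the energy decay}\label{sec:decay}

We keep the normalization and the notation of Section~\ref{sec:excess}. From here on, minimality is used only through \eqref{EL}.

\subsection{The equation on each side of the crack}

The connected sets $P^+\cap Q$ and $P^-\cap Q$ lie in different components of $Q\setminus K$. Otherwise, a path in $\overline Q\setminus K$ would join $(0,1)$ to $(0,-1)$. This contradicts (F5), because a subarc of $\gamma$ crosses $\overline Q$ from left to right by \eqref{flatarc} and \eqref{cross}.

Let $\chi^+$ be the characteristic function of the component of $Q\setminus K$ which contains $P^+\cap Q$, and let $\chi^-:=1-\chi^+$. These functions are locally constant in $Q\setminus K$, and $\chi^\pm=1$ on $P^\pm\cap Q$.

\begin{lemma}\label{lem:eq}
For all $\varphi\in\mathcal C_c^\infty(Q;\R^2)$,
$$\left|\int_{Q^\pm}\A e(v^\pm):e(\varphi)\,dx\right|\le C\sqrt{\delta E}\,\|\nabla\varphi\|_\infty.$$
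\end{lemma}

\begin{proof}
Testing \eqref{EL} with $\chi^\pm\varphi$ gives $\int_Q\chi^\pm\A e(u):e(\varphi)\,dx=0$. The fields $\chi^\pm e(u)$ and ${\bf 1}_{Q^\pm}e(v^\pm)$ have $L^2(Q)$ norm at most $C\sqrt E$. They agree outside the strip $Q\cap\{|x_2|\le\delta\}$, whose area is $4\delta$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{A Caccioppoli inequality}

We have no bound on $u$ itself in the region $W:=Q\setminus(P^+\cup P^-)$ between the envelopes. Lemma~\ref{lem:contact} allows us to do without one.

\begin{lemma}\label{lem:cacc}
If $\rho\in(0,\frac14]$ and $\delta\le\rho$, then for all $c^\pm\in\R^2$,
$$\int_{Q_\rho}|e(u)|^2\,dx\le\frac C{\rho^2}\sum_\pm\int_{Q_{2\rho}\cap P^\pm}|v^\pm-c^\pm|^2\,dx.$$
\end{lemma}

\begin{proof}
For $y\in[-1,1]$, let $I_y$ be the open interval between $y$ and $[-\rho,\rho]$, which is empty if $|y|\le\rho$. Define
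$$g(y):=\Big(1-\frac2\rho\,|G\cap I_y|\Big)_+,\qquad k(y):=\Big(1-\frac1\rho\,|I_y|\Big)_+,\qquad\eta(x):=g(x_1)\,k(x_2).$$
If $|y|\ge2\rho$, Lemma~\ref{lem:contact} gives $|G\cap I_y|\ge\rho-200\eps\ge\rho/2$, because $200\eps\le\delta/2$. Hence $\eta$ vanishes outside $Q_{2\rho}$. It is Lipschitz, with $|\nabla\eta|\le3/\rho$ and $\eta=1$ on $Q_\rho$. Furthermore,
\begin{equation}\label{eta}
\nabla\eta=0\quad\text{ a.e.\ in }W.
\end{equation}
Indeed, the part of $W$ over $G$ lies in the graph of $f^+$ and has zero area. Off the closed set $G$ the function $g$ is locally constant, and $k=1$ on $[-\delta,\delta]$.

In $Q\setminus K$, set $\tilde u:=u-\sum_\pm\chi^\pm(R^\pm+c^\pm)$. Then $e(\tilde u)=e(u)$, and $\tilde u=v^\pm-c^\pm$ in $P^\pm\cap Q$. By \eqref{eta},
$$\int_Q|\tilde u|^2|\nabla\eta|^2\,dx\le\frac9{\rho^2}\sum_\pm\int_{Q_{2\rho}\cap P^\pm}|v^\pm-c^\pm|^2\,dx<\infty.$$
Therefore $e(\eta^2\tilde u)=\eta^2e(u)+2\eta\,\tilde u\odot\nabla\eta$ is square integrable, and $\eta^2\tilde u$ is an admissible test function in \eqref{EL}. We obtain
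$$\int_Q\eta^2\A e(u):e(u)\,dx=-2\int_Q\eta\,\A e(u):(\tilde u\odot\nabla\eta)\,dx.$$
By the Cauchy--Schwarz inequality, $\int_Q\eta^2|e(u)|^2\,dx\le C\int_Q|\tilde u|^2|\nabla\eta|^2\,dx$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:decay}}

Let $\rho\in(0,\frac14]$, to be chosen below, and let $\theta:=\rho/4$. Suppose that no $\eps_1$ works for this $\theta$. Then there is a sequence of normalized configurations, whose associated objects we index by $n$, such that
$$\delta_n\to0\quad\text{ and }\quad\int_{Q_\rho}|e(u_n)|^2\,dx>\theta^{3/2}E_n.$$
In particular $E_n>0$. By Lemma~\ref{lem:ext} and Rellich's theorem, a subsequence of $v_n^\pm/\sqrt{E_n}$ converges weakly in $H^1(Q)$ and strongly in $L^2(Q)$ to some $w^\pm$ with $\|w^\pm\|_{H^1(Q)}\le C$. By Lemma~\ref{lem:eq},
$$\int_{Q^\pm}\A e(w^\pm):e(\varphi)\,dx=0\quad\text{ for all }\varphi\in\mathcal C^\infty_c(Q;\R^2).$$
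Regularity up to a flat boundary (Lemma~\ref{lem:flat}) then gives $c^\pm\in\R^2$ such that $|w^\pm(x)-c^\pm|\le C|x|^{7/8}$ a.e.\ in $Q^\pm\cap Q_{1/2}$.

For large $n$, we apply Lemma~\ref{lem:cacc} with the constants $\sqrt{E_n}\,c^\pm$ and divide by $E_n$. Since ${\bf 1}_{P_n^\pm}\to{\bf 1}_{Q^\pm}$ a.e.\ in $Q$, we find in the limit
$$\Big(\frac\rho4\Big)^{3/2}\le\frac C{\rho^2}\sum_\pm\int_{Q_{2\rho}\cap Q^\pm}|w^\pm-c^\pm|^2\,dx\le C_2\,\rho^{7/4},$$
where $C_2$ depends only on $\A$. This is a contradiction if $\rho$ was chosen so that $8C_2\rho^{1/4}<1$.\hfill$\Box$

\section{Appendix}

We use Korn's inequality in the following classical forms (see \cite[Chapter I, \S2]{OSY}). If $P$ is a bounded Lipschitz domain, then $LD(P)=H^1(P;\R^2)$, and every $w$ in this space satisfies
\begin{equation}\label{korn1}
\begin{gathered}
\min_{R\text{ rigid}}\|\nabla(w-R)\|_{L^2(P)}\le C_P\|e(w)\|_{L^2(P)},\\
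\|w\|_{H^1(P)}\le C_P\big(\|e(w)\|_{L^2(P)}+\|w\|_{L^2(P)}\big).
\end{gathered}
\end{equation}
If in addition $P$ is star-shaped with respect to a disc $D$, then
\begin{equation}\label{korn2}
\|\nabla w\|_{L^2(P)}\le C'\big(\|e(w)\|_{L^2(P)}+\|\nabla w\|_{L^2(D)}\big),
\end{equation}
where $C'$ depends only on an upper bound for $\diam P/\diam D$. This last estimate is due to Kondrat'ev and Oleinik \cite{KO}.

\begin{lemma}[Korn's constant above a Lipschitz graph]\label{lem:korn}
Let $f:[-1,1]\to[-\frac18,\frac18]$ be $1$-Lipschitz and let $P:=\{x\in(-1,1)\times(-2,2):\ x_2>f(x_1)\}$. Every $w\in LD(P)$ belongs to $H^1(P;\R^2)$, and there is a rigid motion $R$ such that $\|\nabla(w-R)\|_{L^2(P)}\le C\|e(w)\|_{L^2(P)}$, with $C$ universal.
\end{lemma}

\begin{proof}
Let $D:=B((0,\frac32),\frac18)$. If $c\in D$ and $x\in P$, then $c_2-|c_1-x_1|>\frac14>f(x_1)$. Since $f$ is $1$-Lipschitz, the segment $[x,c]$ stays above its graph. So the Lipschitz domain $P$ is star-shaped with respect to $D$. Choose $R$ by \eqref{korn1} in $D$, and apply \eqref{korn2} to $w-R$.
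\end{proof}

The last lemma is the usual regularity estimate at a flat traction-free boundary. We include its proof by difference quotients. The statement for $Q^-$ is symmetric.

\begin{lemma}\label{lem:flat}
Let $w\in H^1(Q^+;\R^2)$ satisfy $\int_{Q^+}\A e(w):e(\varphi)\,dx=0$ for all $\varphi\in\mathcal C_c^\infty(Q;\R^2)$. Then $\|w\|_{\mathcal C^{0,7/8}(Q^+\cap Q_{1/2})}\le C\|w\|_{H^1(Q^+)}$.
\end{lemma}

\begin{proof}
By density, the equation holds for all $\varphi\in H^1(Q^+;\R^2)$ which vanish near $\partial Q$. Fix $\zeta\in\mathcal C_c^\infty(Q_{3/4})$ with $\zeta=1$ on $Q_{1/2}$. For $0<h<\frac18$, the function $w_h:=(w(\cdot+he_1)-w)/h$ solves the same equation in $Q^+\cap Q_{3/4}$, and its $L^2$ norm there is at most $\|\nabla w\|_{L^2(Q^+)}$. Testing with $\zeta^2w_h$ gives $\|\zeta e(w_h)\|_{L^2(Q^+)}\le C\|\nabla w\|_{L^2(Q^+)}$. By \eqref{korn1},
$$\|\zeta w_h\|_{H^1(Q^+)}\le C\|\nabla w\|_{L^2(Q^+)}.$$
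Letting $h\to0$, we get the same bound for $\partial_1\nabla w$ in $L^2(Q^+\cap Q_{1/2})$. The system $\mu\Delta w+(\lambda+\mu)\nabla{\rm div}\,w=0$ expresses $\mu\,\partial_{22}w_1$ and $(\lambda+2\mu)\,\partial_{22}w_2$ as linear combinations of the entries of $\partial_1\nabla w$. Hence $\|w\|_{H^2(Q^+\cap Q_{1/2})}\le C\|w\|_{H^1(Q^+)}$, and $H^2$ embeds into $\mathcal C^{0,7/8}$ in a rectangle.
\end{proof}

\end{document}
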